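\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Smoothing normal crossing Fano varieties.]{A short proof of the smoothing criteria for normal crossing Fano varieties.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D15, 14D06, 14J45.}

\begin{abstract}
We give a short proof of Tziolas' criteria for smoothing a Fano variety $X$ with normal crossing singularities. It works in every dimension, uses no logarithmic geometry, and shows that the hypothesis $H^1(T^1(X))=0$ in these criteria is superfluous.
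\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the smoothings of a Fano variety $X$ with normal crossing singularities over an algebraically closed field $k$ of characteristic zero. A \emph{deformation} of $X$ will be a flat projective morphism $f\colon\cX\to\Delta=\operatorname{Spec}R$ with closed fiber $X$, where $R\supset k$ is a discrete valuation ring with residue field $k$. We call $X$ \emph{smoothable} if some deformation has smooth generic fiber, and \emph{totally smoothable} if in addition $\cX$ can be chosen nonsingular.

Such varieties are the special fibers of semistable degenerations of Fano manifolds, and one would like to recognize from $X$ alone whether it occurs in this way. The relevant invariant is $T^1(X)=\mathcal{E}xt^1_X(\Omega_X,\cO_X)$, a line bundle on the singular locus $Z$ of $X$. Friedman~\cite{Fr83} observed that a total smoothing forces $T^1(X)\cong\cO_Z$. Sufficient conditions in the Fano case were found by Tziolas~\cite{Tz09,Tz15}. We prove them in the following form.

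\begin{theorem}\label{main}
Let $X$ be a Fano variety of any dimension with normal crossing singularities, and let $Z$ be its singular locus.
\begin{enumerate}
\item If $T^1(X)$ is generated by global sections, then $X$ is smoothable.
\item $X$ is totally smoothable if and only if $T^1(X)\cong\cO_Z$.
\end{enumerate}
\end{theorem}

This contains all three parts of the smoothing theorem~\cite[Theorem 1.2]{Tz09}. There (1) is obtained if $X$ has only double points, or if $\dim X\le3$ and $H^1(T^1(X))=0$, and (2) is obtained if the components of $X$ are smooth. In~\cite{Tz15} the restrictions on the dimension and the components are lifted, while the hypothesis on $H^1(T^1(X))$ remains. Felten, Filip and Ruddat~\cite{FFR21} do without that hypothesis, but require an anticanonical divisor transverse to the strata of $X$.

The proof in~\cite{Tz15} first establishes $H^2(T_X)=0$. For this it uses Friedman's computation of the Ext groups of $\Omega_X$ modulo torsion, Serre duality, and a resolution of that sheaf, twisted by $2$-torsion line bundles, which is constructed by \'etale descent. Part (1) then rests on the general smoothing criterion of~\cite{Tz10}. Part (2) needs a logarithmic structure on $X$, logarithmic deformation theory as in~\cite{KN94}, and a second resolution and vanishing theorem. Shentu~\cite{Sh16} obtains this last vanishing from Kato's decomposition of the logarithmic de Rham complex instead. None of these tools is used below.

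The argument is arranged as follows.

In section 3 we filter $\cO_X$ and $T_X$ by vanishing along the strata of $X$. The graded pieces are $\cO_S(-D)$ and $T_S(-D)$, where $S$ is a normalized stratum and $D$ its boundary. For double points, this description of $T_X$ is essentially that of Fantechi, Franciosi and Pardini~\cite[Theorem 5.1]{FFP}.

In section 4 we apply the classical Akizuki--Nakano theorem to the graded pieces. This gives $H^2(T_X)=0$ and, when $T^1(X)$ is nef, also $H^1(T^1(X))=0$. The second vanishing is a special case of the Ambro--Fujino vanishing theorem for unions of log canonical strata~\cite{Am03,Fu14}, but we prove it directly.

In section 5 we obtain both parts of Theorem~\ref{main} from one construction: a curve in the Hilbert scheme whose tangent vector lifts a general section of $T^1(X)$. This is the way Hartshorne and Hirschowitz~\cite{HH85} smooth nodal curves. The choice of a section transverse to all strata, by Bertini's theorem, appears in~\cite{FFR21}.

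Section 6 contains a family of examples.

\section{Preliminaries.}
A \emph{normal crossing variety} of dimension $n$ is a reduced $k$-scheme $X$ of finite type whose completed local ring at each closed point $P$ is isomorphic to $k[[x_0,\dots,x_n]]/(x_0\cdots x_r)$ for some $r=r(P)$, $0\le r\le n$. Its components need not be smooth. It is \emph{Fano} if it is projective and $\omega_X^{-1}$ is ample.

By~\cite[Corollary 2.6]{Ar69}, $P\in X$ has an \'etale neighborhood in common with the origin of the \emph{local model}
\[
W=(h=0)\subset\mathbb{A}^{n+1},\qquad h=x_0\cdots x_r .
\]
Normalizations, reduced structures and derivations are compatible with \'etale maps, so local statements about them may be checked on $W$. Write $\partial_j=\partial/\partial x_j$. We have $T^1(W)\cong\cO_W/(\partial_0h,\dots,\partial_rh)$, and these squarefree monomials generate the ideal of the reduced singular locus. Thus $T^1(X)$ is a line bundle on the reduced singular locus $Z$.

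Let $\cX\to\Delta$ be a deformation of $X$, $t$ a uniformizer of $R$, and $X_\epsilon=(t^2=0)\subset\cX$. The local classes of the extension
\begin{equation}\label{ks}
0\to\cO_X\,dt\to\Omega_{X_\epsilon/k}|_X\to\Omega_X\to0
\end{equation}
form a section $s\in H^0(T^1(X))$, the \emph{Kodaira--Spencer section} of $\cX$.

An embedding $X\subset\PP^N$ is a local complete intersection. Let $\cN$ be its normal bundle. Since $X$ is reduced, the conormal sequence is exact on the left, and its dual is
\begin{equation}\label{normal}
0\to T_X\to T_{\PP^N}|_X\to\cN\to T^1(X)\to0 .
\end{equation}

We will use three classical theorems.

\begin{theorem}[{Grothendieck; see \cite[Theorem 1.1]{Ha10}, \cite[\S3.2]{Se06}}]\label{hilb}
The tangent space of the Hilbert scheme of $\PP^N$ at $[X]$ is $H^0(\cN)$. The map $H^0(\cN)\to H^0(T^1(X))$ takes an embedded first order deformation to its Kodaira--Spencer section. If $H^1(\cN)=0$, then the Hilbert scheme is smooth at $[X]$.
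\end{theorem}

\begin{theorem}[{Akizuki--Nakano \cite{AN54,EV92}}]\label{AN}
Let $S$ be smooth and projective of pure dimension $d$, and let $A$ be an ample line bundle on $S$. Then $H^q(\Omega_S^p\otimes A)=0$ for $p+q>d$.
\end{theorem}

A section of a line bundle on a smooth variety is \emph{transverse} if its differential is nonzero at each of its zeros. In particular, a section without zeros is transverse.

\begin{theorem}[{Bertini; see \cite[III.10.9]{Ha77}}]\label{bertini}
If a vector space of sections generates a line bundle on a smooth projective $k$-scheme, then its general element is transverse.
\end{theorem}

\section{Description of $\cO_X$ and $T_X$}
In this section $X$ is a normal crossing variety of dimension $n$.

\begin{definition}
For $m\ge0$, let $X_m\subset X$ be the reduced closed subscheme where $r(P)\ge m$. Thus $X_0=X$, $X_1=Z$ and $X_{n+1}=\emptyset$. Let $\nu_m\colon S_m\to X_m\subset X$ be the normalization of $X_m$, and let $D_m\subset S_m$ be the reduced preimage of $X_{m+1}$.
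\end{definition}

In the local model, for a nonempty subset $I\subset\{0,\dots,r\}$, put
\[
V_I=(x_i=0,\ i\in I),\qquad u_I=\prod_{j\le r,\ j\notin I}x_j .
\]
There $S_m$ is the disjoint union of the linear spaces $V_I$ with $|I|=m+1$, and $D_m$ is given on $V_I$ by $u_I=0$. Hence $S_m$ is smooth of pure dimension $n-m$ or empty, $\nu_m$ is finite and unramified, and $D_m$ is a normal crossing divisor.

\begin{lemma}\label{ample}
If $X$ is Fano, then $A_m=\omega_{S_m}^{-1}(-D_m)$ is ample for every $m$.
\end{lemma}

\begin{proof}
We use induction on $m$, for all $X$ at once. The divisor $D_0$ is the conductor of the normalization, so $A_0=\nu_0^*\omega_X^{-1}$, which is ample.

Let $m\ge1$ and $S_m\ne\emptyset$. By adjunction $\omega_{D_0}^{-1}=A_0|_{D_0}$, so $X'=D_0$ is again a normal crossing Fano variety. Mark the objects attached to it with a prime. The map $\nu_0$ sends $X'_{m-1}$ finitely onto $X_m$, and both have pure dimension $n-m$, so it induces a finite surjection $p\colon S'_{m-1}\to S_m$. In the local model, $S'_{m-1}$ consists of one copy of $V_I$ for each pair $(i,I)$ with $i\in I$ and $|I|=m+1$, and $p$ forgets $i$. So $p$ is \'etale and $p^*D_m=D'_{m-1}$. Therefore $p^*A_m=A'_{m-1}$ is ample, and hence so is $A_m$.
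\end{proof}

Let $J_m\subset\cO_X$ be the ideal of $X_m$, and let $\Theta_m\subset T_X$ be the sheaf of derivations with values in $J_m$. These form filtrations
\[
0=J_0\subset\dots\subset J_{n+1}=\cO_X,\qquad
0=\Theta_0\subset\dots\subset\Theta_{n+1}=T_X .
\]

\begin{proposition}\label{graded}
For $0\le m\le n$, restriction to $S_m$ induces isomorphisms
\[
J_{m+1}/J_m\cong(\nu_m)_*\cO_{S_m}(-D_m),\qquad
\Theta_{m+1}/\Theta_m\cong(\nu_m)_*\bigl(T_{S_m}\otimes\cO_{S_m}(-D_m)\bigr).
\]
\end{proposition}

\begin{proof}
A derivation of $\cO_W$ is an expression $\theta=\sum_{j=0}^n a_j\partial_j$ with $a_j\in\cO_W$ and $\sum a_j\partial_jh=0$. Restricting this relation to each component of $W$, we see that it is equivalent to
\begin{equation}\label{tangent}
a_i\in(x_i)\quad\text{for all } i\le r .
\end{equation}
So $\theta$ preserves the ideal of $V_I$ and induces on $V_I$ the vector field $\sum_{j\notin I}(a_j|_{V_I})\partial_j$. Globally, this says that the natural map from $T_X$ to $(\nu_m)_*\mathcal{H}om(\nu_m^*\Omega_X,\cO_{S_m})$ lands in the subsheaf $(\nu_m)_*T_{S_m}$. Both restriction maps are thus defined on $X$, and the rest may be checked on $W$.

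A function lies in $J_m$ exactly when it vanishes on every $V_I$ with $|I|=m+1$. It lies in $J_{m+1}$ exactly when its restriction to each such $V_I$ is divisible by $u_I$. The same two statements hold for $\Theta_m$ and $\Theta_{m+1}$: apply them to the coefficients $a_j$, and note that $a_i|_{V_I}=0$ for $i\in I$ by~\eqref{tangent}. So the two maps of the statement are well defined and injective.

Their targets are generated over $\cO_W$ by the sections equal to $u_I$, respectively to $u_I\partial_j$ with $j\notin I$, on one $V_I$ and to zero on all the others. The same formulas define a function and, by~\eqref{tangent}, a derivation on $W$. These vanish on every other $V_{I'}$ with $|I'|=m+1$, because $I'$ contains an index outside $I$. Hence both maps are surjective.
\end{proof}

\section{Obstructions}
We now show that the obstruction spaces vanish.

\begin{theorem}\label{vanishing}
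Let $X$ be a normal crossing Fano variety. Then
\begin{enumerate}
\item $H^q(T_X)=0$ for $q\ge2$.
\item $H^q(L)=0$ for $q\ge1$ and every nef line bundle $L$ on any $X_l$, in particular on $X$ or on $Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $d=n-m$. Since $T_{S_m}\cong\Omega_{S_m}^{d-1}\otimes\omega_{S_m}^{-1}$, where both sides are zero if $d=0$, we have
\[
T_{S_m}\otimes\cO_{S_m}(-D_m)\cong\Omega^{d-1}_{S_m}\otimes A_m,\qquad
\cO_{S_m}(-D_m)\cong\Omega^d_{S_m}\otimes A_m .
\]
By Proposition~\ref{graded}, the sheaves $T_X$ and $L=L\otimes(\cO_X/J_l)$ therefore have finite filtrations with graded pieces
\[
(\nu_m)_*(\Omega^{d-1}_{S_m}\otimes A_m)\quad(m\ge0),\qquad
(\nu_m)_*(\Omega^d_{S_m}\otimes A_m\otimes\nu_m^*L)\quad(m\ge l),
\]
respectively. The maps $\nu_m$ are finite, and $A_m$ and $A_m\otimes\nu_m^*L$ are ample by Lemma~\ref{ample}. By Theorem~\ref{AN}, the pieces of the first kind have no cohomology in degrees $q\ge2$, and those of the second kind have none in degrees $q\ge1$.
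\end{proof}

\begin{corollary}\label{lift}
Let $X\subset\PP^N$ be a normal crossing Fano variety with $T^1(X)$ nef on $Z$. Then $H^1(\cN)=0$, and $H^0(\cN)\to H^0(T^1(X))$ is surjective.
\end{corollary}

\begin{proof}
By Theorem~\ref{vanishing},
\[
H^1(\cO_X(1))=H^2(\cO_X)=H^2(T_X)=H^1(T^1(X))=0 .
\]
The first two vanishings and the Euler sequence give $H^1(T_{\PP^N}|_X)=0$. The third then gives $H^1(Q)=0$ for $Q=(T_{\PP^N}|_X)/T_X$. By~\eqref{normal} the sequence $0\to Q\to\cN\to T^1(X)\to0$ is exact, and both claims follow from its cohomology sequence.
\end{proof}

\section{Smoothings of Fanos}
We first show that the properties we want of a deformation can be read off from its Kodaira--Spencer section.

\begin{proposition}\label{local}
Let $f\colon\cX\to\Delta$ be a deformation of a projective normal crossing variety $X$, with Kodaira--Spencer section $s$. Then
\begin{enumerate}
\item $\cX$ is nonsingular if and only if $s$ has no zero on $Z$.
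\item If $\nu_m^*s$ is transverse for all $m\ge1$, the generic fiber of $f$ is smooth.
\end{enumerate}
\end{proposition}

\begin{proof}
As $f$ is proper, every point of $\cX$ specializes to a closed point $P$ of $X$. Write $\hat\cO_{X,P}=k[[x_0,\dots,x_n]]/(h)$ with $h=x_0\cdots x_r$. Lifting the $x_j$ gives a surjection $k[[x_0,\dots,x_n,t]]\to\hat\cO_{\cX,P}$. By flatness and Nakayama's lemma, its kernel is generated by one series of the form
\[
F=h-t\,g(x,t).
\]
The completion of the middle term of~\eqref{ks} is generated by $dt$ and the $dx_j$, with the relation $dh=g(x,0)\,dt$. So, in a trivialization of $T^1(X)$ over $\hat\cO_{Z,P}$, the section $s$ is the class of $g(x,0)$.

The ring $\hat\cO_{\cX,P}$ is regular exactly when $F$ has a nonzero linear term, that is, when $r=0$ or $g(P)\ne0$. This proves (1).

The locus where $f$ is not smooth is cut out by the $n$-th Fitting ideal of $\Omega_{\cX/\Delta}$, whose completion at $P$ is $(\partial_0F,\dots,\partial_nF)\hat\cO_{\cX,P}$. For (2) it is enough to show that this ideal contains $t$ for every $P$. If $r=0$, then $\partial_0F$ is a unit. If $r\ge1$ and $g(P)\ne0$, then
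\[
x_0\partial_0F-F=t\,(g-x_0\partial_0g)
\]
is $t$ times a unit. Finally, let $r\ge1$ and $g(P)=0$. The completion of $S_r$ at the point over $P$ is $(x_0=\dots=x_r=0)$, and $\nu_r^*s$ vanishes at that point. By transversality $\partial_jg(P)\ne0$ for some $j>r$. Then $\partial_jF=-t\,\partial_jg$ is $t$ times a unit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $X$ is totally smoothable, then $T^1(X)\cong\cO_Z$ by Proposition~\ref{local}(1).

Suppose now that $T^1(X)$ is generated by global sections. By Theorem~\ref{bertini}, there is an $s\in H^0(T^1(X))$ such that $\nu_m^*s$ is transverse for $1\le m\le n$. If $T^1(X)\cong\cO_Z$, we take $s$ without zeros.

Embed $X$ in some $\PP^N$. Since $T^1(X)$ is nef, Corollary~\ref{lift} and Theorem~\ref{hilb} show that $s$ lifts to some $v\in H^0(\cN)$, and that the Hilbert scheme is smooth at $[X]$. Hence there is a morphism from a smooth pointed curve $(C,c)$ to the Hilbert scheme which passes through $[X]$ with tangent vector $v$. Pull the universal family back to $\Delta=\operatorname{Spec}\cO_{C,c}$. The result is a deformation $\cX\to\Delta$ of $X$ with Kodaira--Spencer section $s$. By Proposition~\ref{local} its generic fiber is smooth, and $\cX$ is nonsingular when $T^1(X)\cong\cO_Z$.
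\end{proof}

\section{Examples.}

\begin{example}\label{ex}
Let $\mathbb{F}_e$, $e\ge0$, be the Hirzebruch surface with fiber $G$ and a section $E$ with $E^2=-e$. Glue $\mathbb{F}_e$ to $\PP^2$ by identifying $E$ with a line. The resulting normal crossing surface $X$ is Fano, because $\omega_X^{-1}$ restricts to the ample classes $E+(e+2)G$ and $\cO_{\PP^2}(2)$. Here $Z\cong\PP^1$, and $T^1(X)$ is the tensor product of its two normal bundles~\cite{Fr83}, so
\[
T^1(X)\cong\cO_{\PP^1}(1-e).
\]
By Theorem~\ref{main}, $X$ is totally smoothable for $e=1$, and smoothable but not totally smoothable for $e=0$. For $e\ge3$ we have $H^1(T^1(X))\ne0$, so this group need not vanish without a positivity assumption.
\end{example}

\begin{remark}
The paper~\cite{Tz09} also states, as its Theorem 1.1, a formula for the pullback of $T^1(X)$ to a birational model of $X$. That formula is separate from the smoothing theorem, and we neither use nor prove it. As printed it needs a correction: for $e=1$ in Example~\ref{ex} it gives degrees $2$ and $-2$ on the two copies of $Z$ in the normalization, whereas $T^1(X)$ is trivial. Tziolas gave a revised formula in~\cite{Tz10b}.
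\end{remark}

\end{document}
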